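\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bchi}{\overline{\chi}}

\title{A Short Proof of Stabilization for the\\ Khovanov Homotopy Type of Torus Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Michael Willis proved that the Khovanov homotopy types of the $(n,m)$ torus links stabilize as $m\to\infty$, with separate bounds for $n=2$, $n=3$ and $n\geq 4$. We reprove this by a single induction on crossings, in which the only Reidemeister move is the removal of a kink. The argument gives one bound for every $n$. This bound equals Willis's for $n=2,3$, improves it for $n\geq 4$, and is optimal for torus knots.
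\end{abstract}

\section{Introduction}

The Khovanov homology \cite{Khov} of the torus links $T(n,m)$ has a limit as $m\to\infty$. Marko Sto\v{s}i\'{c} established this in \cite{Sto}, and Lev Rozansky showed in \cite{Roz} that the complexes of the torus braids themselves converge, to a categorified Jones--Wenzl projector. Robert Lipshitz and Sucharit Sarkar later refined Khovanov homology to a spectrum $\chi(K)=\bigvee_j\chi^j(K)$ \cite{LS}, and in \cite{W1} Michael Willis proved that these spectra stabilize for torus links as well.

Several other proofs have appeared since, all in more general settings. Andrew Lobb, Patrick Orson and Dirk Sch\"utz \cite{LOS} deduce stabilization under full twists from an estimate of Rozansky, and Willis \cite{W2} proves it directly. Gabriel Islambouli and Willis \cite{IW} treat infinite positive braids, and Matthew Stoffregen and Willis \cite{SW} treat the spectra of tangles. The estimates behind \cite{W1,LOS,W2,IW} come from dragging a turnback through the twisting by an isotopy and accounting for the crossings that disappear on the way. Here we dispense with that isotopy, and obtain the following form of Willis's theorem.

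\begin{theorem}
\label{main}
Fix $n\geq 2$ and write $\T^m$ for the $(n,m)$ torus link, $m\geq 0$. If $a\in\Z$ and
\begin{equation}
\label{bound}
m\geq\frac{a+n-1}{n+1},
\end{equation}
then there is a stable homotopy equivalence $\chi^{a}(\T^m)\simeq\chi^{a+k(n-1)}(\T^{m+k})$ for every $k\geq 0$.
\end{theorem}

The case $n=1$ is trivial, since every $\T^m$ is then the unknot. Two consequences follow as in \cite{W1}.

\begin{corollary}
\label{limit}
For each $n\geq 2$ the limiting homotopy type $\chi(\T^\infty)$ exists, and
\[\chi(\T^\infty)\simeq\bigvee_{m\geq 0}\chi^{m(n+1)-n}(\T^m).\]
\end{corollary}

\begin{corollary}
\label{squares}
For $n=3$ and every $m\geq 3$, the operation $\mathrm{Sq}^2$ is non-zero on the cohomology of $\chi(\T^m)$.
\end{corollary}

Here is the proof in outline. By the skein cofibration sequence, it is enough to show that a turnback placed on top of $m$ rows of the torus braid forces the homology into $q$-degrees of about $2m$ or more. We look at the next crossing below the turnback. If it misses the turnback, we leave it alone. If it meets both ends, it is a kink, and removing it gains two degrees. If it meets one end, we resolve it: the $0$-resolution keeps the old turnback, and the $1$-resolution supplies a new one and gains one degree. These three cases make up the proof of Lemma \ref{key}. No orientations are chosen for the resolved diagrams, no negative crossings are counted, and neither $n$ nor the residue of $m$ modulo $n$ plays any role.

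\begin{remark}
\label{compare}
Theorem 1.1 of \cite{W1} gives the conclusion of Theorem \ref{main} for $m$ large relative to $a$. Its substance lies in the explicit bounds of Theorems 4.1, 5.1 and 6.2 there, namely
\[m\geq\max\left(\tfrac{a+n-1}{n},\,n\right)\ \ (n\geq 4),\qquad m>\tfrac a3\ \ (n=2),\qquad m\geq\tfrac{a+2}{4}\ \ (n=3).\]
The first implies (\ref{bound}), and for integers $a,m$ the other two are exactly (\ref{bound}). So Theorem \ref{main} contains all three. Remark \ref{sharp} shows that (\ref{bound}) cannot be relaxed when $\T^m$ is a knot.
\end{remark}

\begin{remark}
\label{credit}
The diagrams $D_i$ and $E_i$ of Section 4 are Sto\v{s}i\'{c}'s \cite{Sto}, and the reduction to a bound on the lowest $q$-degree of $E_i$ is Willis's \cite{W1}. The rate of $2n$ degrees per full twist already appears in \cite{Roz,W2}. Simplifying a Khovanov complex one crossing at a time is Dror Bar-Natan's method \cite{BN}, and related cancellations are applied to torus braids in \cite{Kel,CGLS}. An induction that alternates the skein sequence with the removal of kinks also underlies Lenhard Ng's Thurston--Bennequin bound \cite{Ng}. The contribution of this paper is the inductive statement of Lemma \ref{key}, together with the bound that it yields.
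\end{remark}

Section 2 states what we use from \cite{LS}, which is the only outside input to Theorem \ref{main} beyond the definition of Khovanov homology. Section 3 proves the degree estimate, and Section 4 deduces the theorem. The corollaries are proved in Section 5.

\section{The Khovanov homotopy type}

\subsection{Conventions and Basic Properties}

For an unoriented link diagram $D$, let $C(D)=\bigoplus_jC^j(D)$ be the \emph{unnormalized} integral Khovanov complex, split by $q$-degree. A generator is a complete resolution of $D$ with each circle labelled $v_+$ or $v_-$. If $r$ crossings are $1$-resolved, the generator has homological degree $r$ and $q$-degree
\[r+\#(v_+)-\#(v_-).\]
If $D_0$ and $D_1$ are the two resolutions of one crossing of $D$, then up to homological shift there is an exact sequence of complexes
\begin{equation}
\label{ses}
0\longrightarrow C^{j-1}(D_1)\longrightarrow C^j(D)\longrightarrow C^j(D_0)\longrightarrow 0.
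\end{equation}

\begin{definition}
Let $\mu(D)$ be the least $j$ for which $C^j(D)$ is not acyclic.
\end{definition}

For an oriented link $K$, the spectrum $\chi^j(K)$ of \cite{LS} is a finite CW spectrum whose reduced cohomology is the normalized Khovanov homology of $K$ in $q$-degree $j$. Its stable homotopy type is an invariant of $K$. When $D$ is the closure of a positive braid word with $\ell$ letters, normalization simply adds $\ell$ to the $q$-degree. For such $D$ we put
\[\bchi^j(D):=\chi^{j+\ell}(D),\]
so that the cellular cochain complex of $\bchi^j(D)$ is $C^j(D)$.

\subsection{Collapsing a Resolution}

\begin{lemma}[Lipshitz--Sarkar]
\label{collapse}
Let $D$ be the closure of a positive braid word, and let $D_0$ and $D_1$ be the resolutions of one of its crossings, so that $D_0$ is again the closure of a positive braid word. For every $j$ there is an inclusion $\bchi^j(D_0)\hookrightarrow\bchi^j(D)$, and it is a stable homotopy equivalence if $j\leq\mu(D_1)$.
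\end{lemma}

\begin{proof}
By Theorem 2 of \cite{LS}, the sequence (\ref{ses}) is the sequence of cellular cochains of a cofibration $\bchi^j(D_0)\hookrightarrow\bchi^j(D)\twoheadrightarrow Q$. If $j\leq\mu(D_1)$, then $C^{j-1}(D_1)$ is acyclic. The finite spectrum $Q$ then has no integral cohomology, so it is contractible by Whitehead's theorem.
\end{proof}

\section{The Setup}

\subsection{Notations and Elementary Bounds}

Fix $n\geq 2$. All tangles have $n$ endpoints at the top and $n$ at the bottom, and products are stacked downward.

\begin{itemize}
\item $\sigma_1,\dots,\sigma_{n-1}$ are the positive braid generators, and $\delta=\sigma_1\cdots\sigma_{n-1}$. We draw $\T^m$ as the closure of $\delta^m$.
\item The $0$-resolution of $\sigma_k$ is the identity, and its $1$-resolution is the Temperley--Lieb diagram $e_k$.
\item For a tangle diagram $X$, we write $\mu(X)$ for the value of $\mu$ on its braid closure.
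\item For $1\leq i,p\leq n-1$, the crossingless tangle $U_{i,p}$ consists of a cup joining the top endpoints $i,i+1$, a cap joining the bottom endpoints $p,p+1$, and $n-2$ through strands. Thus $U_{i,i}=e_i$.
\end{itemize}

Straightening a zigzag shows that
\begin{equation}
\label{zigzag}
U_{i,p}\,e_k=U_{i,k}\qquad\text{if }|k-p|=1.
\end{equation}
Hence $U_{i,p}=e_ie_{i\pm1}\cdots e_p$, with indices running monotonically from $i$ to $p$. Insert these $|i-p|+1$ factors one at a time into the closure of the identity braid. Each of them merges two circles, so
\begin{equation}
\label{circles}
\text{the closure of }U_{i,p}\text{ has }n-1-|i-p|\text{ circles.}
\end{equation}

We need three standard facts about $\mu$.

\begin{lemma}
\label{rules}
Let $D$ be a link diagram. In (b) and (c), let $D_0$ and $D_1$ be the resolutions of one of its crossings.
\begin{enumerate}[(a)]
\item If the all-zero resolution of $D$ has $c$ circles, then $\mu(D)\geq-c$.
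\item $\mu(D)\geq\min\big(\mu(D_0),\,\mu(D_1)+1\big)$.
\item If the crossing is a kink whose loop becomes a separate circle in $D_1$, then $\mu(D)=\mu(D_0)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A complete resolution with $r$ crossings $1$-resolved has at most $c+r$ circles, so its generators have $q$-degree at least $r-(c+r)$. This gives (a), and (b) follows from (\ref{ses}).

Part (c) is the first Reidemeister move. Here $D_1=D_0\sqcup\bigcirc$, and $C(D)$ is the cone of the splitting map, which has the form $x\mapsto x\otimes v_-+(\cdots)\otimes v_+$. The quotient of $C(D)$ by the subcomplex $C(D_0)\otimes v_+$ is therefore the cone of an isomorphism, and is acyclic. The subcomplex is a copy of $C(D_0)$ with $q$-degrees raised by two, one for the $1$-resolution and one for $v_+$.
\end{proof}

\subsection{Following a Turnback}

The induction runs over diagrams $Xw$, where $X$ is the part already examined and $w$ is what remains of the torus braid.

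\begin{definition}
A tangle diagram $X$ has \emph{type $(i,p)$} if its all-zero resolution is $U_{i,p}$ and its bottom endpoints $p,p+1$ are joined by an arc that meets no crossing.
\end{definition}

\begin{definition}
A \emph{tail} is a word obtained from a power of $\delta$ by deleting an initial segment. For a tail $w$ and $1\leq p\leq n-1$, define the \emph{height}
\[h_p(w)=2\,\#\{\text{letters }\sigma_p\text{ in }w\}-p.\]
\end{definition}

To picture this, arrange the crossings of the torus braid like bricks in a wall, with those of each column two units apart and neighbouring columns offset by one unit. Then $h_p(w)$ is the height of a cap resting on $w$ in column $p$. The next lemma says that each unit of height is worth one $q$-degree.

\begin{lemma}
\label{key}
If $X$ has type $(i,p)$ and $w$ is a tail, then
\[\mu(Xw)\geq h_p(w)+i-n+1.\]
\end{lemma}

\begin{proof}
Fix $i$ and put $b=i-n+1$. We induct on the length of $w$, for all $X$ and $p$ at once. If $w$ is empty, then Lemma \ref{rules}(a) and (\ref{circles}) give
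\[\mu(X)\geq|i-p|-n+1\geq-p+b=h_p(w)+b.\]
Otherwise $w=\sigma_kw'$, where $w'=\sigma_{k+1}\cdots\sigma_{n-1}\delta^s$ is a shorter tail. There are three cases.

\medskip\noindent\emph{Case $|k-p|\geq2$.} The diagram $X\sigma_k$ still has type $(i,p)$, and $h_p(w')=h_p(w)$. Apply the inductive hypothesis to $X\sigma_k$ and $w'$.

\medskip\noindent\emph{Case $k=p$.} The cap of $X$ and the crossing $\sigma_p$ form a kink as in Lemma \ref{rules}(c), so
\[\mu(Xw)=\mu(Xw')+2\geq h_p(w')+2+b=h_p(w)+b.\]

\noindent\emph{Case $|k-p|=1$.} Resolve $\sigma_k$. The $0$-resolution is $Xw'$, and
\[\mu(Xw')\geq h_p(w')+b=h_p(w)+b.\]
The $1$-resolution is $Xe_kw'$, and $Xe_k$ has type $(i,k)$ by (\ref{zigzag}). Now $h_k(w')=2s-k$. On the other hand $h_p(w)$ equals $2s-(k-1)$ if $p=k-1$, and $2(s+1)-(k+1)$ if $p=k+1$. Both values are $h_k(w')+1$, so
\[\mu(Xe_kw')+1\geq h_k(w')+1+b=h_p(w)+b.\]
Lemma \ref{rules}(b) completes the induction.
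\end{proof}

\begin{example}
Take $n=3$, $X=e_2$ and $w=\sigma_1\sigma_2$, for which the lemma asserts $\mu(Xw)\geq0$. The $0$-resolution of $\sigma_1$ leaves the kink $e_2\sigma_2$, and $\mu(e_2\sigma_2)=\mu(e_2)+2=0$. The $1$-resolution leaves $e_2e_1\sigma_2$, whose own resolutions $e_2e_1$ and $e_2e_1e_2=e_2$ close up to one and two circles. Thus $\mu(e_2e_1\sigma_2)+1\geq\min(-1,-2+1)+1=0$, as required.
\end{example}

\section{The Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
Put $j=a-m(n-1)$. The two spectra in the theorem are then $\bchi^j(\T^m)$ and $\bchi^j(\T^{m+k})$, and (\ref{bound}) becomes
\begin{equation}
\label{jbound}
j\leq 2m-n+1.
\end{equation}
This inequality persists when $m$ grows and $j$ stays fixed, so it suffices to treat $k=1$.

For $0\leq i\leq n-1$ let $D_i$ be the closure of the tail $w_i=\sigma_{i+1}\cdots\sigma_{n-1}\delta^m$, so that $D_0=\T^{m+1}$ and $D_{n-1}=\T^m$. For $i\geq1$, the first crossing of $D_{i-1}$ has $0$-resolution $D_i$, and its $1$-resolution $E_i$ is the closure of $e_iw_i$. Since $e_i$ has type $(i,i)$ and $h_i(w_i)=2m-i$, Lemma \ref{key} gives
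\[\mu(E_i)\geq 2m-n+1\geq j.\]
By Lemma \ref{collapse}, each of the inclusions
\begin{equation}
\label{chain}
\bchi^j(\T^m)=\bchi^j(D_{n-1})\hookrightarrow\cdots\hookrightarrow\bchi^j(D_1)\hookrightarrow\bchi^j(D_0)=\bchi^j(\T^{m+1})
\end{equation}
is a stable homotopy equivalence.
\end{proof}

\begin{remark}
\label{sharp}
The bound is optimal whenever $m\geq1$ is coprime to $n$. By Jones's formula for torus knots \cite[Section 11]{Jones}, the graded Euler characteristic of $C(\T^m)$ is then
\[J_m=q^{-n}\,\frac{1-q^{2n+2}-q^{2m+2}+q^{2n+2m}}{1-q^2}.\]
As $n\geq2$, the lowest term of $J_{m+n}-J_m$ is $q^{2m-n+2}$. Hence $\bchi^j(\T^m)\not\simeq\bchi^j(\T^{m+n})$ for $j=2m-n+2$, the first degree that (\ref{jbound}) excludes.
\end{remark}

\section{The Limit $\chi(\T^\infty)$ and the Corollaries}

\begin{definition}[{\cite{W1}}]
Using the maps (\ref{chain}), which exist for all $j$ and $m$, set
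\[\chi^j(\T^\infty)=\operatorname{hocolim}\left(\bchi^j(\T^0)\to\bchi^j(\T^1)\to\bchi^j(\T^2)\to\cdots\right),\qquad\chi(\T^\infty)=\bigvee_{j\in\Z}\chi^j(\T^\infty).\]
\end{definition}

\begin{proof}[Proof of Corollary \ref{limit}]
The all-zero resolution of any torus link diagram $\T^m$ has $n$ circles, and changing one resolution changes the number of circles by one. So every generator has $q$-degree at least $-n$ and congruent to $n$ modulo $2$. It follows that $\chi^j(\T^\infty)$ is contractible unless $j=2m-n$ for some $m\geq0$. For this $j$ and $m$ the inequality (\ref{jbound}) holds, so all maps from the $m$th term onward are equivalences. Therefore
\[\chi^{2m-n}(\T^\infty)\simeq\bchi^{2m-n}(\T^m)=\chi^{m(n+1)-n}(\T^m).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{squares}]
For $n=3$, the values $a=9$ and $m=3$ satisfy (\ref{bound}). The spectra $\chi^{2m+3}(\T^m)$ with $m\geq3$ are therefore all equivalent. One of them is $\chi^{11}(T(3,4))$, on whose cohomology Lipshitz and Sarkar computed $\mathrm{Sq}^2$ to be non-zero \cite{LS2}.
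\end{proof}

\end{document}
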